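\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\it #2}}

\title{A short proof of compactness near the Landau state\\ in thin-film micromagnetics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Ignat and Otto: $S^2$-valued magnetizations of a thin film that are tangent at the boundary and have energy close to that of the Landau state are strongly compact. The original proof approximates them by $S^1$-valued fields of controlled energy and then applies an earlier compactness theorem for such fields. We need neither step. Instead, we show that a weak limit of length less than one would create a magnetic charge proportional to the length of certain long curves, whereas the energy only allows the square root of that length. The argument also removes two restrictions from the original statement.
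\end{abstract}

\section{Introduction}

This paper concerns the following two-dimensional model of a thin ferromagnetic film, taken from Ignat \& Otto \cite{IO11}. The sample is a bounded simply-connected domain $\Omega\subset\RR^2$ of class $C^{1,1}$, with outer unit normal $\nu$. A magnetization is a map $m=(m',m_3):\overline\Omega\to S^2$ whose in-plane part $m'=(m_1,m_2)$ satisfies
\be\label{tan}
m'\cdot\nu=0\quad\text{on }\partial\Omega .
\ee
Given two small parameters $\eps,\eta>0$, its energy is
$$
E_{\eps,\eta}(m)=\int_\Omega|\nabla m|^2\,dx+\frac1{\eps^2}\int_\Omega m_3^2\,dx+\frac1\eta\|\nabla\cdot m'\|^2_{\dot H^{-1/2}(\RR^2)} .
$$
In the last term $m'$ is extended by zero, and $\|\sigma\|^2_{\dot H^{s}(\RR^2)}=\int_{\RR^2}|\xi|^{2s}|\hat\sigma|^2\,d\xi$. By \eqref{tan}, the charge $\nabla\cdot m'$ has no singular part on $\partial\Omega$.

As $\eps,\eta\to0$, the energy favors in-plane fields without divergence. Condition \eqref{tan} forces such fields to be singular. The singularities are vortices, which cost $2\pi|\log\eps|$, and N\'eel walls, whose cost per unit length has order $1/(\eta|\log\eta|)$. The Landau state combines one vortex with walls of finite total length; see \cite{IO11} for a construction and for the physical background. At this level of energy there is no uniform $H^1$ bound, and the question is whether the constraint $|m|=1$ passes to weak limits. The main theorem of \cite{IO11} says that it does. Our aim is to prove this directly, using only textbook facts.

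\section{Main results}

We prove the following compactness theorem.

\begin{thm}\label{main}
Let $A>0$ and let $\eps_k,\eta_k\to0$ satisfy
\be\label{regime}
\log|\log\eps_k|\le\frac{A}{\eta_k|\log\eta_k|}.
\ee
Let $m_k:\overline\Omega\to S^2$ be Lipschitz maps satisfying \eqref{tan} and
\begin{align}
E_{\eps_k,\eta_k}(m_k)&\le A|\log\eps_k|,\label{en1}\\
E_{\eps_k,\eta_k}(m_k)&\le 2\pi|\log\eps_k|+\frac{A}{\eta_k|\log\eta_k|}.\label{en2}
\end{align}
Then $\{m_k\}$ is relatively compact in $L^1(\Omega,S^2)$, and each of its accumulation points $m$ satisfies
$$
m_3=0\ \text{ and }\ |m'|=1\ \text{ a.e. in }\Omega,\qquad \nabla\cdot (m'{\bf 1}_\Omega)=0\ \text{ in }\mathcal D'(\RR^2).
$$
\end{thm}

This contains \cite[Theorem 2]{IO11}. There, the constant in \eqref{en1} has to be $2\pi(1+\alpha)$ with $\alpha<\frac12$, and $\eps_k^{1/2}\le C\eta_k$ is assumed as well. The Lipschitz regularity is only a convenience: the theorem holds for $H^1$ maps (Remark \ref{h1}).

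\bigskip

\noindent{\bf Notation.} The open unit disc is $B^2$, and the Ginzburg--Landau density of a planar field $u$ is
$$g_\eps(u)=|\nabla u|^2+\frac1{\eps^2}(1-|u|^2)^2 .$$
We write $z(x)$ for the signed distance to $\partial\Omega$, negative in $\Omega$, and $\Omega_t=\{z<t\}$. A {\it family} $\B$ always means a finite collection of disjoint closed balls in $\RR^2$. Its union is $\bigcup\B$, and the sum of its radii is $r(\B)$. Finally, $\deg(u,\gamma)$ is the winding number of $u$ along a counterclockwise Jordan curve $\gamma$.

\bigskip

Theorem \ref{main} follows from two independent statements. The first confines the energy $2\pi|\log\eps|$ to a thin boundary layer and a bounded number of small balls.

\begin{pro}\label{vortex}
For every $A>0$ there are $C,\eps_0>0$, depending only on $A$ and $\Omega$, with the following property. Let $0<\eps<\eps_0$ and $\delta=1/|\log\eps|$. Let $u:\overline\Omega\to\overline{B^2}$ be Lipschitz, with $u\cdot\nu=0$ on $\partial\Omega$ and $\int_\Omega g_\eps(u)\,dx\le A|\log\eps|$. Then there are $t\in(0,\delta)$ and a family $\B$ of balls contained in $\Omega_{-t}$ such that:
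\begin{enumerate}
\item[(i)] $r(\B)\le\delta^2$, and $|u|\ge1-\delta$ in $\Omega_{-t}\setminus\bigcup\B$;
\item[(ii)] at most $A$ balls $B\in\B$ have $\deg(u,\partial B)\ne0$;
\item[(iii)] the union $S$ of $\Omega\setminus\Omega_{-t}$ and the balls of nonzero degree satisfies
$$\int_S g_\eps(u)\,dx\ge2\pi|\log\eps|-C\log|\log\eps| .$$
\end{enumerate}
\end{pro}

The second is a compactness criterion in which neither $\eps$ nor $\eta$ appears. It is the main point of the paper.

\begin{pro}\label{crit}
Let $u_k:\Omega\to\overline{B^2}$ be Lipschitz maps converging to $u$ weakly$^*$ in $L^\infty(\Omega)$, and let $Q\subset\Omega$ be a closed square. Assume the following for all large $k$.
\begin{enumerate}
\item[(a)] There are families $\B_k$ of balls in $\Omega$ with $r(\B_k)\to0$, and numbers $\lambda_k\to1$, such that $|u_k|\ge\lambda_k$ in $Q\setminus\bigcup\B_k$. Moreover, $|u_k|\ge\lambda_k$ on $\partial B$ and $\deg(u_k,\partial B)=0$ for every $B\in\B_k$.
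\item[(b)] With a constant $M$ independent of $k$, every $f\in BV(\RR^2,[0,1])$ vanishing outside $Q$ satisfies
$$\Big(\int_Q f\,\nabla\cdot u_k\,dx\Big)^2\le M\int_{\RR^2}|Df| .$$
\end{enumerate}
Then $|u|=1$ a.e. in $Q$.
\end{pro}

The idea is as follows. Suppose that $u$ is close on $Q$ to a constant $a$ with $|a|<1$. Then $u_k-a$ is small in the weak sense, but stays away from zero outside the balls. Divide $Q$ into $N^2$ cells. In each cell there is a curve, starting at the center, that $u_k-a$ always crosses in the same direction. The flux through these curves is at least of order $N$, and it has to be produced by the charge $\nabla\cdot u_k$. This is incompatible with the sublinear bound (b) when $N$ is large.

\medskip

Let us compare this with earlier work. After locating the vortices, the proof in \cite{IO11} selects a grid of mesh $\eps^\beta$, shows that the degree vanishes on each cell, and builds an $S^1$-valued field by harmonic extension of the phase. It estimates the error in $L^2$ and $H^1$ and constructs a corrected three-dimensional stray field. The compactness is then supplied by the theorem of Ignat \& Otto \cite{IO08} for $S^1$-valued fields, which rests on a localized stray-field estimate and a blow-up argument. C\^ote, Ignat \& Miot \cite{CIM} sharpen the approximation in a regime without vortices, and also conclude by \cite{IO08}. For a related energy, Bronsard, Merlet, Monteil, Pegon \& Stantejsky \cite{BMMPS} obtain compactness from entropies. They use an $L^2$ bound on the divergence, which N\'eel walls do not satisfy.

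Several ideas below are borrowed. Testing the charge with the characteristic function of a region bounded by an orbit, and estimating the result by a logarithmic interpolation inequality, is due to DeSimone, Kn\"upfer \& Otto \cite{DKO}. Its use for compactness, through the Poincar\'e--Bendixson theorem and a $BV$ bound, comes from \cite{IO08}. The reflection across $\partial\Omega$ is the one of \cite{IO11}; see also Alama, Bronsard \& Colinet \cite{ABC} for the leading-order theory of tangential fields. The growth of balls is due to Jerrard \cite{Jer} and Sandier \cite{San}. We prove what we use from these works. The simplification comes from three changes.
\begin{itemize}
\item The orbits are those of an auxiliary direction field on which {\it no estimate} is required. The charge is always that of $m'_k$ itself, and the bad balls cost only their perimeter. This removes the $S^1$-valued approximation.
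\item We subtract the constant $a$ and test on $N^2$ cells at once. Then no sharp constant, localization of the stray field or blow-up of the energy is needed.
\item We keep the whole boundary layer in $S$. Boundary vortices then need not be located or counted, and there are no cases to distinguish.
\end{itemize}

Section \ref{prelim} contains two elementary lemmas. Propositions \ref{vortex} and \ref{crit} are proved in Sections \ref{secv} and \ref{secc}, and Theorem \ref{main} in Section \ref{secm}.

\section{Some preliminaries}\label{prelim}

We use freely the basic properties of the winding number, the Jordan curve theorem and the coarea formula. From the theory of $BV$ functions \cite[Chapter 3]{AFP} we use the compact embedding into $L^1_{loc}$ and the bound $|D{\bf 1}_W|\le\h^1\llcorner\partial W$ for open sets $W$ whose boundary has finite length. We also use the following form of the Poincar\'e--Bendixson theorem \cite[Chapter 16]{CL}: {\it if a smooth planar vector field has no zero in a closed disc, then none of its half-orbits stays in that disc.} (Otherwise the disc would contain a periodic orbit, and a periodic orbit surrounds a zero.)

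Two closed balls that meet are contained in a ball whose radius is the sum of their radii. By iteration, any finite collection of closed balls can be {\it merged} into a family that covers it and has the same total radius. This gives the simplest form of the construction of \cite{Jer,San}.

\begin{lem}\label{balls}
Let $U\subset\RR^2$ be open, $u:U\to\RR^2$ Lipschitz, and $\B_0$ a family such that $|u|\ge\lambda>0$ in $U\setminus\bigcup\B_0$. For every $T\ge0$ there is a family $\B_T$ covering $\bigcup\B_0$, with $r(\B_T)=e^Tr(\B_0)$, such that
\be\label{ballest}
\int_B|\nabla u|^2\,dx\ge2\pi\lambda^2\,T\,|\deg(u,\partial B)|\quad\text{for every $B\in\B_T$ with $B\subset U$.}
\ee
\end{lem}

\begin{proof}
As $T$ increases from $0$, dilate each ball about its center according to $dr/dT=r$. Whenever two balls touch, merge the collection into a family and continue. This happens finitely many times, since each merging lowers the number of balls.

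Inequality \eqref{ballest} is trivial at $T=0$. The degree of a ball contained in $U$ is the sum of the degrees of the balls of $\B_0$ inside it. Hence degrees add up in a merging, and \eqref{ballest} is preserved because the merged balls have disjoint interiors. During the dilation of a ball $B\subset U$ its degree $d$ is constant, and for a.e. $T$
$$
\frac{d}{dT}\int_B|\nabla u|^2\,dx=r\int_{\partial B}|\nabla u|^2\,d\h^1\ge\frac1{2\pi}\Big(\int_{\partial B}|\nabla u|\,d\h^1\Big)^2\ge2\pi\lambda^2d^2\ge2\pi\lambda^2|d| .
$$
So dilation preserves \eqref{ballest} as well.
\end{proof}

The next lemma will give assumption (b). It is a version, without sharp constant, of the duality estimate of \cite{DKO,IO08}.

\begin{lem}\label{dual}
Let $Q$ be a closed square of side at most $1$, let $0<\eta<\frac12$, and let $Q^\eta$ be the $\eta$-neighborhood of $Q$. If $\sigma\in L^2(\RR^2)$ has compact support and $f\in BV(\RR^2,[0,1])$ vanishes outside $Q$, then
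$$
\Big(\int_Q f\sigma\,dx\Big)^2\le C\Big(\eta\|\sigma\|^2_{L^2(Q^\eta)}+|\log\eta|\,\|\sigma\|^2_{\dot H^{-1/2}(\RR^2)}\Big)\int_{\RR^2}|Df|
$$
with a universal constant $C$.
\end{lem}

\begin{proof}
Put $P=\int|Df|$ and $\Delta_hf=f(\cdot+h)-f$, so that $\|\Delta_hf\|_{L^1}\le|h|P$. The choice $h=(1,0)$ gives $2\|f\|_{L^1}\le P$, and therefore $\|\Delta_hf\|_{L^1}\le\min\{|h|,1\}P$ for all $h$. Let $f_\eta$ be the standard mollification of $f$ at scale $\eta$. It vanishes outside $Q^\eta$, and
$$\|f-f_\eta\|^2_{L^2}\le\|f-f_\eta\|_{L^1}\le\eta P .$$
Moreover, $\|\Delta_hf_\eta\|_{L^\infty}\le C\min\{|h|/\eta,1\}$ and $\|\Delta_hf_\eta\|_{L^1}\le\|\Delta_hf\|_{L^1}$. Hence
$$
\|f_\eta\|^2_{\dot H^{1/2}}=c\int_{\RR^2}\|\Delta_hf_\eta\|_{L^2}^2\frac{dh}{|h|^3}
\le CP\int_0^\infty\min\Big\{\frac r\eta,1\Big\}\min\{r,1\}\frac{dr}{r^2}=CP\,(2+|\log\eta|).
$$
The lemma now follows from
$|\int f\sigma|\le\|f-f_\eta\|_{L^2}\|\sigma\|_{L^2(Q^\eta)}+\|f_\eta\|_{\dot H^{1/2}}\|\sigma\|_{\dot H^{-1/2}}$.
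\end{proof}

\section{Proof of Proposition \ref{vortex}}\label{secv}

In this section $\eps$ is small, and $C$ denotes constants depending only on $A$ and $\Omega$. We identify $\RR^2$ with $\mathbb C$.

\step{1}{Reflection.} Let $w(s)$ be the counterclockwise arclength parametrization of $\partial\Omega$, with unit tangent $\tau=\dot w$ and curvature $\kappa\in L^\infty$. Since $\partial\Omega$ is $C^{1,1}$, the formula $x=w(s)+z\nu(s)$ defines bi-Lipschitz coordinates $(s,z)$ near $\partial\Omega$. With $J=1+z\kappa(s)$, we have
$$
g_\eps(u)\,dx=\Big(J^{-2}|\partial_su|^2+|\partial_zu|^2+\eps^{-2}(1-|u|^2)^2\Big)J\,ds\,dz .
$$
Extend $u$ to $\Omega_{2\delta}$ by
\be\label{refl}
u(s,z)=\tau(s)^2\,\overline{u(s,-z)},\qquad 0<z<2\delta .
\ee
The extension is Lipschitz, because $u(s,0)$ is a real multiple of $\tau(s)$. The functions $|u|$ and $|\partial_zu|$ are even in $z$, we have $|J-1|\le C\delta$, and
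$$
|\partial_su(s,z)|^2\le\big(|\partial_su(s,-z)|+2|\kappa(s)|\big)^2\le(1+\delta)|\partial_su(s,-z)|^2+C/\delta .
$$
Since $\delta\int_\Omega g_\eps(u)\,dx\le A$, it follows that for $0<t\le2\delta$
\be\label{outer}
\int_{\Omega_t\setminus\Omega}g_\eps(u)\,dx\le(1+C\delta)\int_{\Omega\setminus\Omega_{-t}}g_\eps(u)\,dx+\frac{Ct}\delta\le\int_{\Omega\setminus\Omega_{-t}}g_\eps(u)\,dx+C .
\ee

\step{2}{Construction of the balls.} Let $\varphi=\min\{1,2-z/\delta\}\,(1-|u|)^2$ in $\Omega_{2\delta}$ and $\varphi=0$ elsewhere. This function is Lipschitz, and in $\Omega_{2\delta}$
$$|\nabla\varphi|\le2(1-|u|)|\nabla u|+\delta^{-1}(1-|u|)^2\le2\eps\,g_\eps(u).$$
By \eqref{outer}, $\int_{\RR^2}|\nabla\varphi|\,dx\le C\eps/\delta$. The coarea formula yields $c\in(0,\delta^2)$ with $\h^1(\{\varphi=c\})\le C\eps/\delta^3$. The set $\{\varphi=c\}$ is compact, so after merging it is covered by a family $\B_0$ with $r(\B_0)\le\eps/\delta^4$. The complement of $\bigcup\B_0$ is connected, $\varphi\ne c$ there, and $\varphi=0$ near infinity. Therefore $\varphi<c<\delta^2$ on this complement, and
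$$|u|\ge1-\delta\quad\text{in }\Omega_\delta\setminus\textstyle\bigcup\B_0 .$$
Apply Lemma \ref{balls} with $U=\Omega_\delta$, $\lambda=1-\delta$ and $T=\log(\delta^6/\eps)$. Then $r(\B_T)\le\delta^2$, and every $B\in\B_T$ contained in $\Omega_\delta$ satisfies
\be\label{cost}
\int_B g_\eps(u)\,dx\ge\ell\,|\deg(u,\partial B)|,\qquad \ell:=2\pi(1-\delta)^2T\ge2\pi|\log\eps|-C\log|\log\eps| .
\ee

\step{3}{Counting the degrees.} The $1$-Lipschitz function $|z|$ maps $\bigcup\B_T$ onto a set of measure at most $2\delta^2<\delta$. So there is $t\in(0,\delta)$ such that no ball of $\B_T$ meets $\partial\Omega_t$ or $\partial\Omega_{-t}$. Let $\B$ consist of the balls of $\B_T$ contained in $\Omega_{-t}$. Then (i) holds, and (ii) follows from \eqref{cost} because $\ell\ge|\log\eps|$.

The degrees of the balls of $\B$ add up to $d:=\deg(u,\partial\Omega_{-t})$. Hence
\be\label{in}
\int_{S\cap\Omega_{-t}}g_\eps(u)\,dx\ge|d|\,\ell .
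\ee
Since $\tau$ has winding number one, \eqref{refl} gives $\deg(u,\partial\Omega_t)=2-d$. So the degrees of the balls of $\B_T$ in the strip $\{|z|<t\}$ add up to $2-2d$. By \eqref{outer} and \eqref{cost},
\be\label{layer}
\int_{\Omega\setminus\Omega_{-t}}g_\eps(u)\,dx\ge\frac12\int_{\{|z|<t\}}g_\eps(u)\,dx-C\ge|1-d|\,\ell-C .
\ee
Adding \eqref{in} and \eqref{layer} and using $|d|+|1-d|\ge1$, we obtain (iii). \qed

\section{Proof of Proposition \ref{crit}}\label{secc}

We will show that
\be\label{key}
1-|a|\le\frac{32}{|Q|}\int_Q|u-a|\,dx\qquad\text{for every }a\in B^2 .
\ee
This is enough. Indeed, (a) and (b) are inherited by all subsquares of $Q$, so \eqref{key} holds for them too. If $x$ were an interior Lebesgue point of $u$ with $|u(x)|<1$, then \eqref{key} would fail for $a=u(x)$ on small squares centered at $x$. Since $|u|\le1$, we get $|u|=1$ a.e. in $Q$.

Fix $a\in B^2$ and set
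$$b=\frac{1-|a|}2,\qquad V_k=\textstyle\bigcup\B_k,\qquad r_k=r(\B_k).$$
Fix also an integer $N\ge1$, and divide $Q$ into $N^2$ equal squares. Let $D_j$ be the open discs inscribed in them, with centers $x_j$ and radius $\rho$, so that $|Q|=4N^2\rho^2$. Define
$$\zeta(x)=\sum_{j=1}^{N^2}\Big(1-\frac{|x-x_j|}\rho\Big)_+ .$$
Then $0\le\zeta\le1$, $|\nabla\zeta|\le1/\rho$ and $\{\zeta>0\}=\bigcup_jD_j$. We let $k\to\infty$ first, and $N\to\infty$ only at the end.

\step{1}{A direction field.} For large $k$ we have $|u_k|\ge|a|+\frac32b$ on $(Q\setminus V_k)\cup\partial V_k$. The homotopy $u_k-sa$, $0\le s\le1$, shows that $u_k-a$ has degree zero on the boundary of each ball of $\B_k$. Hence $(u_k-a)/|u_k-a|$ extends from that set to a continuous map $Q\cup V_k\to S^1$. Approximate this map uniformly on $Q$ by a polynomial map and normalize. We get a smooth unit vector field $n_k$, defined near $Q$, such that
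\be\label{trans}
(u_k-a)\cdot n_k\ge b\quad\text{in }Q\setminus V_k .
\ee
No bound on $\nabla n_k$ will be used.

\step{2}{A test function.} Follow the orbit of $n_k^\perp$ through $x_j$, forward and backward, until it first meets $\partial D_j$. By the Poincar\'e--Bendixson theorem both times are finite, and the resulting arc $\gamma_{j,k}$ does not close up. It therefore divides $D_j$ into two components. Let $G_{j,k}$ be the one whose outer normal along $\gamma_{j,k}$ is $n_k$. We remove the balls and set
$$
W_k=\Big(\bigcup_jG_{j,k}\Big)\setminus V_k,\qquad\Gamma_k=\Big(\bigcup_j\gamma_{j,k}\Big)\setminus V_k,\qquad f_k=\zeta\,{\bf 1}_{W_k},\qquad p_k=\int_{\Gamma_k}\zeta\,d\h^1 .
$$
The boundary of the open set $W_k$ lies in $\Gamma_k\cup\partial V_k\cup\bigcup_j\partial D_j$, and $\zeta=0$ on each $\partial D_j$. Thus $f_k\in BV(\RR^2,[0,1])$ and
\be\label{Df}
Df_k={\bf 1}_{W_k}\nabla\zeta\,dx-\zeta\,n_k\,\h^1\llcorner\Gamma_k+\mu_k,\qquad|\mu_k|(\RR^2)\le\h^1(\partial V_k)=2\pi r_k .
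\ee
The $1$-Lipschitz function $|x-x_j|$ maps $\gamma_{j,k}$ onto $[0,\rho]$, and it maps $V_k$ onto a set of measure at most $2r_k$. Consequently
\be\label{long}
p_k\ge N^2\Big(\int_0^\rho\Big(1-\frac s\rho\Big)ds-2r_k\Big)=\frac{|Q|}{8\rho}-2N^2r_k .
\ee
By \eqref{Df} and \eqref{long}, for large $k$,
\be\label{var}
\int_{\RR^2}|Df_k|\le\frac{|Q|}\rho+p_k+2\pi r_k\le10\,p_k .
\ee

\step{3}{Flux and charge.} Put $I_k=\int_{W_k}(u_k-a)\cdot\nabla\zeta\,dx$. We integrate by parts and use \eqref{trans}, \eqref{Df} and $|u_k-a|\le2$:
$$
\int_Qf_k\,\nabla\cdot u_k\,dx=-\int(u_k-a)\cdot Df_k\ge b\,p_k-I_k-4\pi r_k .
$$
By (b) and \eqref{var}, the left-hand side is at most $\sqrt{10Mp_k}\le\frac b2p_k+\frac{5M}b$. Therefore
\be\label{flux}
\frac b2\,p_k\le\frac{5M}b+I_k+4\pi r_k .
\ee

\step{4}{Passage to the limit.} Since $|I_k|\le2|Q|/\rho$, inequalities \eqref{flux} and \eqref{var} show that $\{f_k\}$ is bounded in $BV$. Along a subsequence, $f_k$ converges almost everywhere. So does ${\bf 1}_{W_k}$, which equals $f_k/\zeta$ on $\{\zeta>0\}$ and vanishes elsewhere. Hence ${\bf 1}_{W_k}\nabla\zeta$ converges strongly in $L^1$. As $u_k-u\to0$ weakly$^*$ in $L^\infty$, we get $\int_{W_k}(u_k-u)\cdot\nabla\zeta\,dx\to0$, and so
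$$\limsup_{k\to\infty}I_k\le\frac1\rho\int_Q|u-a|\,dx$$
along this subsequence. Inserting this and \eqref{long} into \eqref{flux}, and multiplying by $\rho$, we find
$$\frac{b\,|Q|}{16}\le\frac{5M\rho}b+\int_Q|u-a|\,dx .$$
Now let $N\to\infty$. Then $\rho\to0$, and \eqref{key} follows. \qed

\section{Proof of Theorem \ref{main}}\label{secm}

The hypotheses pass to subsequences, so it suffices to find one subsequence converging in $L^1$ to a limit with the stated properties. Set $u_k=m'_k$, extended by zero. We may assume that $u_k\to u$ weakly$^*$ in $L^\infty(\RR^2)$.

\step{1}{Subtracting the vortex energy.} Since $(1-|m'_k|^2)^2=m_{3,k}^4\le m_{3,k}^2$, we have
\be\label{F}
F_k(u_k):=\int_\Omega g_{\eps_k}(u_k)\,dx+\frac1{\eta_k}\|\nabla\cdot u_k\|^2_{\dot H^{-1/2}(\RR^2)}\le E_{\eps_k,\eta_k}(m_k).
\ee
By \eqref{en1}, Proposition \ref{vortex} applies to $u_k$ for large $k$ and gives a family $\B_k$ and a set $S_k$. Subtract (iii) from \eqref{F}, use \eqref{en2} and \eqref{regime}, and multiply by $\eta_k|\log\eta_k|$. This gives
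\be\label{rest}
\eta_k|\log\eta_k|\int_{\Omega\setminus S_k}|\nabla u_k|^2\,dx+|\log\eta_k|\,\|\nabla\cdot u_k\|^2_{\dot H^{-1/2}(\RR^2)}\le C .
\ee
In particular $\nabla\cdot u_k\to0$ in $\dot H^{-1/2}(\RR^2)$, so $\nabla\cdot u=0$ in $\mathcal D'(\RR^2)$.

\step{2}{The limit has unit length.} By (ii), we may assume that the centers of the balls of nonzero degree converge to the points of a finite set $Z$. Let $Q\subset\Omega\setminus Z$ be a closed square of side at most $1$. For large $k$, its neighborhood $Q^{\eta_k}$ lies in $\Omega\setminus S_k$. The balls of $\B_k$ that meet $Q$ thus have degree zero, and by (i) they satisfy assumption (a) of Proposition \ref{crit}. Assumption (b) follows from \eqref{rest} and Lemma \ref{dual} with $\sigma=\nabla\cdot u_k$ and $\eta=\eta_k$. Hence $|u|=1$ a.e. in $Q$. Countably many such squares cover $\Omega\setminus Z$, so $|u|=1$ a.e. in $\Omega$.

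\step{3}{Conclusion.} Let $m=(u,0)$. Both $m_k$ and $m$ have unit length, so by weak convergence
$$\int_\Omega|m_k-m|^2\,dx=2\int_\Omega(1-m'_k\cdot u)\,dx\longrightarrow0 .$$
Thus $m_k\to m$ in $L^2(\Omega)$, and hence in $L^1(\Omega)$. \qed

\begin{rem}\label{h1}
Theorem \ref{main} holds for $m_k\in H^1(\Omega,S^2)$, with \eqref{tan} understood in the sense of traces. In particular, it covers fields that are $C^1$ only in the open set $\Omega$.

To see this, let $v\in H^1(\Omega,\overline{B^2})$ be tangent at the boundary, and extend $\tau$ to a Lipschitz field on $\overline\Omega$. Then $v=(v\cdot\tau)\tau+v_0$ with $v_0\in H^1_0$. Approximating $v\cdot\tau$ by functions in $C^\infty(\overline\Omega)$ and $v_0$ by fields in $C_c^\infty(\Omega)$, we obtain tangent Lipschitz fields converging to $v$ in $H^1$. Compose them with the radial projection onto $\overline{B^2}$. This keeps them tangent. It also keeps the $H^1$ convergence, since it preserves the $L^2$ limit and does not increase the Dirichlet integral.

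The functional $F_k$ is $H^1$-continuous on tangent fields, because $\|\sigma\|^2_{\dot H^{-1/2}}\le C\|\sigma\|^2_{L^1}+\|\sigma\|^2_{L^2}$. So there are tangent Lipschitz maps $u_k:\overline\Omega\to\overline{B^2}$ with $\|u_k-m'_k\|_{L^2}\to0$ and $F_k(u_k)\le E_{\eps_k,\eta_k}(m_k)+1$. Steps 1 and 2 apply to these maps, with $A+1$ in place of $A$, and Step 3 is unchanged.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABC} S. Alama, L. Bronsard, A. Colinet, {\it $\Gamma$-convergence of the Ginzburg--Landau functional with tangential boundary conditions}, arXiv:2305.05815.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BMMPS} L. Bronsard, B. Merlet, A. Monteil, M. Pegon, D. Stantejsky, {\it On a Ginzburg--Landau energy with heavily penalized divergence and tangential anchoring}, arXiv:2612.23262.

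\bibitem{CL} E. A. Coddington, N. Levinson, {\it Theory of Ordinary Differential Equations}, McGraw-Hill, 1955.

\bibitem{CIM} R. C\^ote, R. Ignat, E. Miot, {\it A thin-film limit in the Landau--Lifshitz--Gilbert equation relevant for the formation of N\'eel walls}, arXiv:1406.2709.

\bibitem{DKO} A. DeSimone, H. Kn\"upfer, F. Otto, {\it 2-d stability of the N\'eel wall}, Calc. Var. Partial Differential Equations 27 (2006), 233--253.

\bibitem{IO08} R. Ignat, F. Otto, {\it A compactness result in thin-film micromagnetics and the optimality of the N\'eel wall}, J. Eur. Math. Soc. 10 (2008), 909--956.

\bibitem{IO11} R. Ignat, F. Otto, {\it A compactness result for Landau state in thin-film micromagnetics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 247--282; arXiv:1009.1649.

\bibitem{Jer} R. L. Jerrard, {\it Lower bounds for generalized Ginzburg--Landau functionals}, SIAM J. Math. Anal. 30 (1999), 721--746.

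\bibitem{San} E. Sandier, {\it Lower bounds for the energy of unit vector fields and applications}, J. Funct. Anal. 152 (1998), 379--403.

\end{thebibliography}

\end{document}
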